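\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\bd}{\mathbf{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Baldridge's symplectic $4$--manifolds with $b_+{=}1$\\ and the Lefschetz fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldridge found symplectic $4$--manifolds with $b_+=1$, $b_1=2$ and Kodaira dimension one that are not of Lefschetz type, and he computed their Seiberg--Witten invariants. We reprove his theorem by treating these manifolds as mapping tori of $\Sigma\times S^1$. One inequality shows that, after a bounded perturbation, the Seiberg--Witten solutions are exactly the fixed points of a self-map of a symmetric product of $\Sigma$. This replaces both the Meng--Taubes theorem and the formula for manifolds with circle actions. No gluing theorem is used.
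\end{abstract}

\section{Introduction}

A minimal symplectic $4$--manifold $(X,\omega)$ with canonical class $K$ has Kodaira dimension $\kappa=1$ when $K^2=0$ and $K\cdot[\omega]>0$. If also $b_+=1$, then $b_1$ is $0$ or $2$. The manifold is of \emph{Lefschetz type} if multiplication by $[\omega]$ maps $H^1(X;\BR)$ isomorphically onto $H^3(X;\BR)$. McDuff and Salamon \cite{MS} asked for examples with $b_1=2$ that are not of this type. Li and Liu \cite{LL} asked about examples whose wall crossing numbers all vanish. Baldridge \cite{B} answered both questions with circle bundles over fibered $3$--manifolds, and Baldridge and Li \cite{BL} placed these in a larger family.

The deep part of Baldridge's theorem is the value of the Seiberg--Witten invariant. He obtains it by combining a Fox calculus computation with two theorems. The first is the identification by Meng and Taubes of the $3$--dimensional invariant with Milnor torsion \cite{MT}, which rests on gluing along $3$--tori \cite{T}. The second is his own comparison of the invariants of a circle bundle and its base \cite{B2}.

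There is a more direct picture, due to Salamon \cite{S}: on the mapping torus of a surface, solutions should correspond in an adiabatic limit to fixed points of the monodromy on a space of vortices. Wilson \cite{W} recently constructed a solution near each such fixed point, using Newton iteration in weighted norms. The same Lefschetz numbers appear in Donaldson's field theory \cite{D} and in the count of holomorphic tori by Ionel and Parker \cite{IP}.

We follow Salamon's picture, but change the equations so that no limit is needed. On a mapping torus they describe periodic orbits of a gradient flow $\dot z=-\ell\,\nabla f_t(z)$, where $\ell$ is the length of the base circle. The critical manifold of $f_t$ moves with $t$, and the orbits lag behind it. We add to the flow a bounded \emph{drift} $v$ that extends the velocity of the critical manifold. Then $f_t$ strictly decreases off that manifold once $\ell$ is large, so every periodic orbit lies exactly on it. The drift is the new ingredient; we know of no earlier use of it in this setting.

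Besides the foundations of the theory \cite{KM}, we quote the classification of vortices on a surface, the cohomology of symmetric products, and two results also used in \cite{B}: the wall crossing formula and the K\"ahler criterion for surfaces. Section 6 takes the place of \cite{MT,T,B2} and of the torsion calculation. It also makes Taubes's nonvanishing theorem for symplectic manifolds unnecessary.

\begin{theorem}[Baldridge]\label{thm:main}
For every $g>1$, the closed symplectic $4$--manifold $(X_g,\omega)$ of \S2 has $\kappa=1$, $b_1=2$ and $b_+=1$, and is not of Lefschetz type. Moreover:
\begin{enumerate}
\item it has no complex structure;
\item it has no metric of positive scalar curvature;
\item its Seiberg--Witten invariant is independent of the chamber, hence a smooth invariant, and
\[
\mathcal{SW}_{X_g}=(\mathfrak s^{-2}-3+\mathfrak s^{2})^{g-1}.
\]
In particular $X_g$ has simple type.
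\end{enumerate}
\end{theorem}

Here $\mathcal{SW}=\sum_\xi SW(\xi)\exp c_1(\xi)$ and $\mathfrak s=\exp[\Omega]$, with $\Omega$ as in \S2. The overall sign is fixed by the homology orientation chosen in \S6.

\section{Construction}

Let $\Sigma$ be a closed surface of genus $g$ with an area form $\Omega$ of total area one. Take standard curves $a_i,b_i$, with dual basis $\alpha_i,\beta_i$ of $H^1(\Sigma;\BZ)$. As in \cite{B}, put
\[
\varphi=(T_{b_g}T_{a_g}^{-1})\cdots(T_{b_2}T_{a_2}^{-1})\,T_{a_1},
\]
where the Dehn twists preserve $\Omega$ and are supported near their curves. Then $\varphi^*\alpha_1=\alpha_1+\beta_1$ and $\varphi^*\beta_1=\beta_1$. On each $\langle\alpha_i,\beta_i\rangle$ with $i\ge2$, the map $\varphi^*$ has trace $3$ and determinant $1$.

Choose $u:\Sigma\to\BR/\BZ$ with $[du]=\alpha_1$, and define
\[
N=\Sigma\times\BR/\BZ,\qquad \Phi(x,s)=(\varphi(x),s-u(x)),\qquad
X=X_g=[0,1]\times N\big/(1,y)\sim(0,\Phi(y)).
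\]
Let $\rho(t)$ equal $0$ near $t=0$ and $1$ near $t=1$. The forms $\Omega$, $\theta=dt$ and $\eta=ds-\rho(t)\,du$ descend to $X$, and $d\eta=\rho'\,du\wedge\theta$. So $X$ is the circle bundle over the mapping torus of $\varphi$ with Euler class $[\rho'\,du\wedge\theta]$, which is the bundle used in \cite{B}. As in \cite{Th,FGM,B}, the form
\[
\omega=\Omega+\theta\wedge\eta
\]
is symplectic: it is closed because $\theta\wedge d\eta=0$, and $\omega^2=2\,dt\wedge ds\wedge\Omega$.

\section{Properties of $X_g$}

On $H^1(N;\BZ)$ the map $\Phi^*-1$ acts by
\[
[ds]\longmapsto-\alpha_1,\qquad \alpha_1\longmapsto\beta_1,\qquad\beta_1\longmapsto0,
\]
and it is invertible over $\BZ$ on the remaining summands. The Wang sequence gives $H_1(X;\BZ)=\BZ^2$. Since $\chi(X)=0$, it follows that $H^2(X;\BZ)=\BZ^2$.

The kernel of $\Phi^*-1$ lies in its image. Thus every $y\in H^1(X;\BZ)$ restricts to an element of that image, which the connecting map of the Wang sequence kills. That connecting map sends $y|_N$ to $[\theta]\cup y$, so $[\theta]\cup y=0$. As $b_1=2$,
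\begin{equation}\label{eq:cup}
H^1(X;\BZ)\cup H^1(X;\BZ)=0 .
\end{equation}
Hence $y\cup[\omega]$ pairs to zero with all of $H^1$, and $X$ is not of Lefschetz type.

Let $Z$ be the torus swept out by the circle over a point near which $\varphi$ is the identity. The surfaces $\Sigma\subset\{0\}\times N$ and $Z$ have square zero and meet once, so they are a basis of $H_2(X;\BZ)$, and $b_+=1$. The dual basis is $[\Omega],[\theta\wedge\eta]$. These classes have square zero and product $1$.

Put $V=\ker\theta\cap\ker\eta$. Then $TX=V\oplus\underline{\BC}$, where $V$ has degree $2-2g$ on $\Sigma$ and is trivial on $Z$. Therefore
\[
K=(2g-2)[\Omega],\qquad K^2=0,\qquad K\cdot[\omega]=2g-2>0 .
\]
Being aspherical, $X$ is minimal, so $\kappa=1$.

\section{$X_g$ has no complex structure}

We argue as in \cite{B}. A compact complex surface with even $b_1$ carries a K\"ahler form $\omega'$ \cite{Bu}. The Hard Lefschetz theorem then makes $\int y\cup y'\cup[\omega']$ a nondegenerate form on $H^1$. On $X$ this contradicts \eqref{eq:cup}, which proves (1).

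\section{Seiberg--Witten invariants and wall crossing}

For a \Spinc\ structure $\xi$, write the Seiberg--Witten equations as $\mathfrak F(A,\psi)=0$, including a self-dual perturbing form for which there are no reducible solutions. The expected dimension on $X$ is $d(\xi)=c_1(\xi)^2/4$. As in \cite{B}, $SW(\xi)$ is the signed number of solutions if $d(\xi)=0$, the integral of the top power of the base point class if $d(\xi)>0$, and zero if $d(\xi)<0$. In general it depends on one of two chambers.

\begin{theorem}[Li--Liu \cite{LL}]
Suppose that a closed oriented $4$--manifold has $b_+=1$ and $b_1=2$, and that $d(\xi)\ge0$. The values of $SW(\xi)$ in the two chambers differ by $\pm\frac12\int c_1(\xi)\cup y_1\cup y_2$, where $y_1,y_2$ is an integral basis of $H^1$.
\end{theorem}

By \eqref{eq:cup}, the invariants of $X$ are independent of the chamber. Charge conjugation exchanges the chambers, so $SW(\bar\xi)=\pm SW(\xi)$. A metric of positive scalar curvature has no solutions for small generic perturbations, and would force every $SW(\xi)$ to vanish. So (2) follows from the formula in (3).

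To prove that formula we need the usual compactness argument in a form that allows nonlocal perturbations.

\begin{lemma}\label{lem:pert}
Let $R$ be a smooth gauge equivariant map from $C^0$ configurations on $X$ to $C^0$ sections of the target of $\mathfrak F$. Assume that $R(A,0)=0$ and that $|R(A,\psi)|\le C(1+|\psi|)$ pointwise. Then $SW(\xi)$ can be computed from the equation $\mathfrak F=R$.
\end{lemma}

\begin{proof}
Use configurations of class $L^6_1$. This space embeds compactly in $C^0$, so $\mathfrak F=\lambda R$, $0\le\lambda\le1$, is a homotopy of Fredholm equations. It has no reducible solutions, and we need only prove compactness. Pair the Weitzenb\"ock formula with $|\psi|^8\psi$ and insert the equations:
\[
\int|\psi|^8|\nabla_A\psi|^2+\int|\psi|^{12}\le C\int(1+|\psi|)\bigl(|\psi|^8|\nabla_A\psi|+|\psi|^{10}\bigr).
\]
This bounds $\psi$ in $L^{12}$, and hence $F_A^+$ in $L^6$. In Coulomb gauge, with harmonic part in a fixed fundamental domain, $A$ is bounded in $L^6_1$. By the Dirac equation so is $\psi$. A sequence of solutions thus has a subsequence converging in $C^0$, and then by the equations in $L^6_1$.
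\end{proof}

\section{Computing the invariants of $X_g$}

\paragraph{The equations as a flow.}
Choose complex structures $j_t$ on $\Sigma$ compatible with $\Omega$, constant near $t=0,1$, with $j_1=\varphi^*j_0$. Give the slice $N_t=\{t\}\times N$ the metric $\eta^2+\Omega(\cdot,j_t\cdot)$ and the volume form $\eta\wedge\Omega=ds\wedge\Omega$. Since $\eta$ is closed on $N_t$, the slice is locally the Riemannian product of a surface and a line. Add $\ell^2dt^2$ to get a metric on $X$.

Each \Spinc\ structure has positive spinor bundle $E\oplus(E\otimes V)$ for a Hermitian line bundle $E$, and $c_1(\xi)=2c_1(E)-K$. Write
\[
c_1(E)=n[\Omega]+m[\theta\wedge\eta].
\]
Conjugation changes the sign of $m$, so we may assume $m\le0$. Fix $\tau>2\pi n$. Give $V\cong\Lambda^{0,1}V^*$ a unitary connection that is Levi-Civita on the slices, and use it to identify the bundles $V|_{N_t}$.

Let $z=(A,\psi)$ consist of a connection on $E|_N$ and a spinor $\psi=(\psi_0,\psi_1)$. The Dirac operator and the Chern--Simons--Dirac functional of $N_t$ are
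\[
D_A=\begin{pmatrix}i\nabla_s&\sqrt2\,\dbar_A^*\\ \sqrt2\,\dbar_A&-i\nabla_s\end{pmatrix},\qquad
f_t(z)=-\frac12\int_N(A-A_0)\wedge(F_A+F_{A_0}+2i\tau\Omega)+\frac12\langle D_A\psi,\psi\rangle .
\]
Here $A_0$ is a reference connection, $\dbar_A$ differentiates along $V$, and $\langle\ ,\ \rangle$ is the real $L^2$ product. The gradient is $\nabla f_t=(*(F_A+i\tau\Omega)+q(\psi),\,D_A\psi)$, where $q$ is the usual quadratic term.

A configuration on $X$ gives a path $z(t)$. Put $\dot z=(\iota_{\partial_t}F_A,\nabla_t\psi)$; in temporal gauge this is the velocity. For a suitable perturbing form, the Seiberg--Witten equations read
\[
\dot z+\ell\,\nabla f_t(z)=0,
\]
up to a bundle map added to the Dirac operator \cite[\S4]{KM}. Lemma~\ref{lem:pert} allows that change. A reducible solution would satisfy $(F_A+i\tau\Omega)^+=0$. There is none, because $\tau[\Omega]-2\pi c_1(E)$ has product $\ell(\tau-2\pi n)-2\pi m>0$ with the closed self-dual form $\Omega+\ell\,\theta\wedge\eta$.

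For any configuration on $X$, the Dirac term of $f_t$ is periodic, so the total change of $f_t$ is topological:
\begin{equation}\label{eq:energy}
\int_0^1\bigl(\partial_tf_t+\langle\nabla f_t,\dot z\rangle\bigr)\,dt=-\frac12\int_X(F_A+i\tau\Omega)^2=-2\pi m(\tau-2\pi n).
\end{equation}
On a slice, the Weitzenb\"ock formula gives the standard estimate
\begin{equation}\label{eq:weitz}
\|F_A\|^2+\|\nabla_A\psi\|^2+\|\psi\|_{L^4}^4\le C(1+\|\nabla f_t\|^2).
\end{equation}
It implies the Palais--Smale property: if $\|\nabla f_{t_k}(z_k)\|\to0$, then modulo gauge a subsequence converges in $L^2_1$ to a critical point. Indeed \eqref{eq:weitz} gives convergence in $L^4$, and ellipticity improves it.

\paragraph{Critical points.}
The following reduction to vortices is well known for product metrics \cite{MST,MW}. Let $\mu=iF_A|_V/\Omega+\frac12(|\psi_0|^2-|\psi_1|^2)-\tau$. Then
\[
\|\nabla f_t\|^2=\|\mu\|^2+\|\iota_{\partial_s}F_A\|^2+\|\bar\psi_0\psi_1\|^2+\|\nabla_s\psi\|^2+2\|\dbar_A\psi_0\|^2+2\|\dbar_A^*\psi_1\|^2 .
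\]
To check this, expand the two entries of $\nabla f_t$. The first gives the first three squares and the cross term $2\sqrt2\,\langle i(\iota_{\partial_s}F_A)^{0,1}\psi_0,\psi_1\rangle$. The second gives the other three and, since $[\nabla_s,\dbar_A]=(\iota_{\partial_s}F_A)^{0,1}$, the opposite cross term.

At a critical point all six terms vanish. Integrating $\mu=0$ shows $\psi_0\not\equiv0$. The holonomy around the circles is constant, and it is trivial because $\nabla_s\psi_0=0$. Hence $(A,\psi)$ is pulled back from a bundle of degree $n$ on $\Sigma$. There $\psi_0$ is holomorphic, so $\psi_1=0$, and we are left with the vortex equations
\[
\dbar_A\psi_0=0,\qquad *iF_A+\tfrac12|\psi_0|^2=\tau .
\]
For $\tau>2\pi n$, taking the zeros of $\psi_0$ is a bijection from the set $M_t$ of their solutions modulo gauge onto $\Sym^n\Sigma$ \cite{Br,GP}. For $n<0$ both sets are empty.

Let $\bd c=(-dc,c\psi)$ be the infinitesimal gauge action. At a critical point consider the extended Hessian
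\[
H(\zeta,c)=(\operatorname{Hess}f_t\,\zeta+\bd c,\ \bd^*\zeta).
\]
Write $\zeta=(ib,\phi_0,\phi_1)$ and $c=ib_0$, and set $p=b_0+ib(\partial_s)$ and $w=\sqrt2\,(b|_V)^{0,1}$. In the variables $((w,\phi_0),(p,\phi_1))$,
\begin{equation}\label{eq:H}
H=\begin{pmatrix}i\nabla_s&L^*\\ L&-i\nabla_s\end{pmatrix},\qquad
L(w,\phi_0)=\bigl(-\sqrt2\,\dbar^*w-i\bar\psi_0\phi_0,\ \sqrt2\,\dbar_A\phi_0+i\psi_0w\bigr).
\end{equation}
The operator $L$ commutes with $\nabla_s$, so $H^2=-\nabla_s^2+(L^*L\oplus LL^*)$. Also $L^*$ is injective, because $\dbar_A\psi_0=0$ gives
\[
\|L^*(p,\phi_1)\|^2=2\|\dbar p\|^2+2\|\dbar_A^*\phi_1\|^2+\|\psi_0p\|^2+\|\psi_0\phi_1\|^2 .
\]
On sections pulled back from $\Sigma$, the operator $L$ is the gauge-fixed linearization of the vortex equations. By the implicit function theorem and the Palais--Smale property, the $M_t$ are the fibers of a closed manifold $M\to S^1$, and
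\begin{equation}\label{eq:bott}
\ker H=T_zM_t .
\end{equation}

\paragraph{The drift.}
Choose a vector field on $M$ that covers $\partial_t$ and whose return map $r:M_0\to M_0$ has only nondegenerate fixed points. This is possible because an isotopy makes the fixed points of any diffeomorphism nondegenerate. The zeros of a vortex vary continuously, so following them along the flow gives a homotopy from $r$ to $\Sym^n\varphi$.

At a critical point $z$ of $f_t$, let $v_t(z)$ be the vector orthogonal to the gauge orbit such that $\partial_t+v_t$ projects to the chosen field. We extend $v$ as follows. The irreducible $L^4$ configurations on the slices, modulo $L^4_1\subset C^0$ gauge transformations, form a Banach manifold in which $M$ is a compact submanifold. Over $M$, $v$ is a section of the bundle of continuous pairs of a $1$--form and a spinor. A partition of unity, built from the smooth function $\|\cdot\|_{L^4}^4$, extends it to a smooth section that is bounded in $C^0$ and supported near $M$. By Lemma~\ref{lem:pert}, we may compute $SW(\xi)$ from
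\begin{equation}\label{eq:drift}
\dot z+\ell\,\nabla f_t(z)=v_t(z).
\end{equation}
Neither $f_t$ nor $v_t$ depends on $\ell$. The proof turns on the next inequality.

\begin{lemma}\label{lem:key}
The gauge invariant function $h_t=\partial_tf_t+\langle\nabla f_t,v_t\rangle$ satisfies $|h_t|\le C\|\nabla f_t\|^2$ on all $L^2_1$ configurations, with $C$ independent of $t$.
\end{lemma}

\begin{proof}
First, $h_t$ vanishes to second order at each critical point. Its value is zero because $f_t$ does not depend on $t$ when $\psi_1=0$. Its differential is $\partial_t\,df_t+\operatorname{Hess}f_t(v_t,\cdot)$. This is the derivative of $df_t$ along $\partial_t+v_t$, which is zero since that vector is tangent to the critical locus.

Suppose that $\|\nabla f_t(z)\|\le\delta$, with $\delta$ small. By the Palais--Smale property and the slice theorem, $z$ is gauge equivalent to $z_0+\zeta$, where $z_0$ is critical for $f_t$, and $\zeta$ is small in $L^2_1$ and $L^2$--orthogonal to the critical set. Then $|h_t(z)|\le C\|\zeta\|_{L^2_1}^2$, while \eqref{eq:bott} gives $\|\zeta\|_{L^2_1}\le C\|\nabla f_t(z)\|$. The constants are uniform because $M$ is compact.

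Now suppose that $\|\nabla f_t(z)\|\ge\delta$. We have $|\partial_tf_t|\le C\|\psi\|(\|\psi\|+\|\nabla_A\psi\|)$, and $v$ is bounded. So \eqref{eq:weitz} gives $|h_t|\le C(1+\|\nabla f_t\|^2)\le C(1+\delta^{-2})\|\nabla f_t\|^2$.
\end{proof}

Take $\ell$ larger than the constant $C$ of the lemma. For a solution of \eqref{eq:drift}, identity \eqref{eq:energy} becomes
\[
0\le-2\pi m(\tau-2\pi n)=\int_0^1\bigl(h_t-\ell\|\nabla f_t\|^2\bigr)\,dt\le-(\ell-C)\int_0^1\|\nabla f_t\|^2\,dt .
\]
If $m<0$ there are no solutions, so $SW(\xi)=0$. If $m=0$, then $z(t)$ is critical for all $t$ and $\dot z=v_t(z)$. The solution therefore projects to a closed orbit in $M$, that is, to a fixed point of $r$.

Conversely, a fixed point of $r$ lifts to a smooth integral curve of $v$ in the critical locus, unique up to gauge. Being irreducible, the curve closes up by a unique bundle isomorphism. It thus solves \eqref{eq:drift} on some line bundle over $X$ of degree $n$ on $\Sigma$. The left side of \eqref{eq:energy} vanishes, so this bundle has $m=0$. Hence \emph{for $m=0$ the solutions of \eqref{eq:drift} modulo gauge are exactly the fixed points of $r$.}

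\paragraph{Signs.}
The almost complex structure on $X$ makes the symbol of $d^*\oplus d^+$ complex linear. Use the homology orientation obtained by deforming this operator to its complex linear part; by continuity it does not depend on $\ell$. For every $\xi$, the sign of a regular solution is then given by the mod $2$ spectral flow, through lower order perturbations, from its linearization to an invertible complex linear operator.

\begin{lemma}\label{lem:sign}
For large $\ell$, the solution belonging to a fixed point of $r$ is regular and has the sign of $\det(1-dr)$.
\end{lemma}

\begin{proof}
The solution does not depend on $\ell$. Write the variation of the connection as $ib+\ell c\,dt$. The gauge-fixed linearization is $P_0=\partial_t+\ell H_t-Dv_t$. It has index zero, and by elliptic regularity we may study it in $L^2$. By \eqref{eq:H}, $H_t$ is linear for the complex structure $I_t$ on the variables $(w,\phi_0,p,\phi_1)$. Join $P_0$ by a straight path $P_\lambda$ to the complex linear operator $P_1=\partial_t-\frac12I\dot I+\ell H_t+k$, where $k$ is a constant.

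Let $\Pi_t$ be the orthogonal projection onto $\ker H_t$. The block $Q_\lambda=\Pi P_\lambda\Pi$ is an ordinary differential operator, independent of $\ell$, on a bundle of finite rank over the circle. Call its monodromy $G_\lambda$. The linearized flow of $v$ preserves the tangent spaces of the critical set and of the gauge orbits, so $G_0=dr$ by \eqref{eq:bott}. The map $G_1$ is complex linear, so $\det_{\BR}(1-G_1)>0$ for generic $k$. Thus $Q_0$ and $Q_1$ are invertible, and the mod $2$ spectral flow of $Q_\lambda$ gives the sign of $\det(1-dr)$.

It remains to compare $P_\lambda$ with $Q_\lambda$. For $\zeta$ with $\Pi\zeta=0$, the norm $\|H\zeta\|$ controls the $L^2_1$ norm along the slices. Integration by parts in $t$ gives
\[
\|(\partial_t+\ell H)\zeta\|^2\ge\|\dot\zeta\|^2+(\ell^2-C\ell)\|H\zeta\|^2 .
\]
The other terms of $P_\lambda\zeta$, and also $\Pi\dot\zeta=-\dot\Pi\zeta$, are at most $C\|H\zeta\|$. So for large $\ell$ the block $(1-\Pi)P_\lambda(1-\Pi)$, which has index zero, is invertible. Its inverse is $O(1/\ell)$ from $L^2$ to the norm $\|H\zeta\|$. The off-diagonal blocks contain neither $\ell$ nor derivatives in $t$. Eliminating the invertible block therefore leaves $Q_\lambda+O(1/\ell)$. Consequently $P_0$ and $P_1$ are invertible, and $P_\lambda$ has the same mod $2$ spectral flow as $Q_\lambda$.
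\end{proof}

\paragraph{The count.}
We have shown that $SW(\xi)=0$ unless $m=0$ and $n\ge0$. In that case $c_1(\xi)=(2n-2g+2)[\Omega]$. By Lemma~\ref{lem:sign} and the Lefschetz fixed point theorem, $SW(\xi)$ is the Lefschetz number $\Lef(r)=\Lef(\Sym^n\varphi)$. The space $H^*(\Sym^n\Sigma;\BQ)$ is the $n$th graded symmetric power of $H^*(\Sigma;\BQ)$ \cite{Mac}, so
\[
\sum_{n\ge0}\Lef(\Sym^n\varphi)\,x^n=\frac{\det(1-x\varphi^*|H^1(\Sigma))}{(1-x)^2}=(1-3x+x^2)^{g-1}.
\]
Setting $x=\mathfrak s^2$ and multiplying by $\mathfrak s^{2-2g}$ gives
\[
\mathcal{SW}_{X_g}=(\mathfrak s^{-2}-3+\mathfrak s^2)^{g-1}.
\]
Every basic class is a multiple of $[\Omega]$ and so has square zero, which means that $X_g$ has simple type. This proves (3), hence (2), and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}\small

\bibitem{B} S. Baldridge, New symplectic $4$--manifolds with $b_+=1$, arXiv:math/0311157.

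\bibitem{B2} S. Baldridge, Seiberg--Witten invariants, orbifolds, and circle actions, Trans. Amer. Math. Soc. 355 (2003), 1669--1697.

\bibitem{BL} S. Baldridge and T.-J. Li, Geography of symplectic $4$--manifolds with Kodaira dimension one, Algebr. Geom. Topol. 5 (2005), 355--368.

\bibitem{Br} S. Bradlow, Vortices in holomorphic line bundles over closed K\"ahler manifolds, Comm. Math. Phys. 135 (1990), 1--17.

\bibitem{Bu} N. Buchdahl, On compact K\"ahler surfaces, Ann. Inst. Fourier 49 (1999), 287--302.

\bibitem{D} S. K. Donaldson, Topological field theories and formulae of Casson and Meng--Taubes, Geom. Topol. Monogr. 2 (1999), 87--102.

\bibitem{FGM} M. Fern\'andez, A. Gray and J. Morgan, Compact symplectic manifolds with free circle actions, and Massey products, Michigan Math. J. 38 (1991), 271--283.

\bibitem{GP} O. Garc\'{\i}a-Prada, A direct existence proof for the vortex equations over a compact Riemann surface, Bull. London Math. Soc. 26 (1994), 88--96.

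\bibitem{IP} E.-N. Ionel and T. Parker, Gromov invariants and symplectic maps, Math. Ann. 314 (1999), 127--158.

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and Three-Manifolds}, Cambridge University Press, 2007.

\bibitem{LL} T.-J. Li and A. Liu, General wall crossing formula, Math. Res. Lett. 2 (1995), 797--810.

\bibitem{Mac} I. G. Macdonald, Symmetric products of an algebraic curve, Topology 1 (1962), 319--343.

\bibitem{MS} D. McDuff and D. Salamon, A survey of symplectic $4$--manifolds with $b^+=1$, Turkish J. Math. 20 (1996), 47--60.

\bibitem{MT} G. Meng and C. H. Taubes, $\underline{SW}=$ Milnor torsion, Math. Res. Lett. 3 (1996), 661--674.

\bibitem{MST} J. Morgan, Z. Szab\'o and C. H. Taubes, A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture, J. Differential Geom. 44 (1996), 706--788.

\bibitem{MW} V. Mu\~noz and B.-L. Wang, Seiberg--Witten--Floer homology of a surface times a circle for non-torsion \Spinc\ structures, arXiv:math/9905050.

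\bibitem{S} D. Salamon, Seiberg--Witten invariants of mapping tori, symplectic fixed points, and Lefschetz numbers, Turkish J. Math. 23 (1999), 117--143.

\bibitem{T} C. H. Taubes, The Seiberg--Witten invariants and $4$--manifolds with essential tori, Geom. Topol. 5 (2001), 441--519.

\bibitem{Th} W. Thurston, Some simple examples of symplectic manifolds, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem{W} B. Wilson, Existence of multi-monopoles on mapping tori, arXiv:2605.22574.

\end{thebibliography}

\end{document}
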